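\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}\newcommand{\cK}{\mathcal K}\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\dist}{dist}

\title{\Large\bfseries Real eigenvalue statistics\\ for Gaussian representations of quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The real Ginibre ensemble, the real spherical ensemble and products of real Gaussian matrices all arise by placing independent Gaussian matrices on the arrows of a cycle. We show that exact solvability persists when the cycle is replaced by any directed graph (quiver): for all matrix sizes, each spectrum that arises is a Pfaffian point process. We then find the large $N$ behaviour for the alternating affine Dynkin quivers, which correspond to the finite subgroups $G$ of $SU(2)$ containing $-1$. The spherical law is replaced by a cyclic, dihedral, tetrahedral, octahedral or icosahedral law, and the real eigenvalues spread uniformly over the boundary of a Schwarz triangle. Their number has Gaussian fluctuations and mean asymptotic to $\frac h2\sqrt{\pi N/|G|}$, where $h$ is the Coxeter number. In place of skew-orthogonal polynomials, the analysis uses a formula for the kernel as an integral over antisymmetric unitary matrices of fixed size.
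\end{abstract}

\section{Introduction}

A random matrix with real entries typically has some real eigenvalues, and one would like to know how many there are and where they lie. Exact answers are available for a short list of ensembles. For an $N\times N$ standard Gaussian matrix, Edelman, Kostlan and Shub \cite{EKS} found that the mean number is asymptotic to $\sqrt{2N/\pi}$. The probability density function (PDF) for $k$ real eigenvalues $\lambda_j$ and $l=(N-k)/2$ conjugate pairs $z_j,\bar z_j$, with $\operatorname{Im}z_j>0$, has the form \cite{LS,Ed}
\begin{equation}\label{pdf}
\frac{C_N}{k!\,l!}\,\Big|\Delta\big(\{\lambda_j\}\cup\{z_j,\bar z_j\}\big)\Big|\prod_{j=1}^kw_r(\lambda_j)\prod_{j=1}^lw_c(z_j),
\end{equation}
where $\Delta$ is the Vandermonde determinant. For any weights, a PDF of this form defines a Pfaffian point process \cite{Si,FN,BS,FM1}.

The same form holds for the spherical ensemble $X_1^{-1}X_2$, which has on average about $\sqrt{\pi N/2}$ real eigenvalues \cite{EKS,FM2}. It holds too for products $X_1\cdots X_m$ \cite{IK,FI}. For these, Forrester and Ipsen \cite{FI} constructed the skew-orthogonal polynomials and conjectured the global density of real eigenvalues. Simm \cite{Sm} proved the conjecture, and FitzGerald and Simm \cite{FS} obtained the central limit theorem and the local limits.

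In each of these examples the matrices sit on the arrows of a cycle, and the eigenvalues classify them up to changes of basis at the vertices. Other problems lead to other graphs. Thus four random $N$-dimensional subspaces of $\R^{2N}$ are described by a star with four arrows. The real eigenvalues are then the real lines meeting the four projectivised subspaces, whose mean number for $N=2$ is studied in \cite{BL}. Our first aim is to show that the graph can be arbitrary.

To state this requires some terminology. A quiver is a finite directed graph, with loops and multiple arrows allowed. We write $a^-$ and $a^+$ for the tail and head of an arrow $a$. Given dimensions $\alpha=(\alpha_i)$ at the vertices, $\Rep(\alpha)$ is the space of representations, that is, of tuples $X=(X_a)$ of complex $\alpha_{a^+}\times\alpha_{a^-}$ matrices. Isomorphism classes are the orbits of $(gX)_a=g_{a^+}X_ag_{a^-}^{-1}$, $g_i\in GL(\alpha_i)$. We call $X$ \emph{Gaussian} if its entries are independent standard \emph{real} normal variables. The Euler form is
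\[
\langle\alpha,\alpha'\rangle=\sum_i\alpha_i\alpha'_i-\sum_a\alpha_{a^-}\alpha'_{a^+}.
\]

A \emph{brick} is a representation with only scalar endomorphisms, and its dimension vector $\rho$ is called a Schur root. Generic bricks depend on $1-\langle\rho,\rho\rangle$ parameters. Kac \cite{Ka} showed that there is a canonical decomposition $\alpha=\sum_jN_j\rho_j$ into distinct Schur roots such that a generic $X$ is a direct sum of bricks, $N_j$ of them of dimension $\rho_j$. If $\langle\rho_j,\rho_j\rangle=1$ these bricks have no parameters, and if $\langle\rho_j,\rho_j\rangle<0$ then $N_j=1$. So a spectrum of many points arises only from an \emph{isotropic} root $\delta$, one with $\langle\delta,\delta\rangle=0$.

For such a root the field of rational invariants on $\Rep(\delta)$ has transcendence degree one. By L\"uroth's theorem it is generated by one function $z$ with real coefficients, and by Rosenlicht's theorem $z$ separates generic orbits. The values of $z$ on the summands of dimension $\delta$ are the \emph{eigenvalues} of $X$ belonging to $\delta$. They are defined up to a real M\"obius transformation. For an oriented cycle they are the non-zero eigenvalues of the product.

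\begin{thm}\label{T1}
Let $X$ be a Gaussian representation of any quiver, with any dimension vector. The spectra belonging to different isotropic roots are independent. The spectrum of an isotropic root of multiplicity $N$ has a PDF of the form \eqref{pdf}, with $C_N,w_r,w_c$ independent of $k$. In particular it is a Pfaffian point process.
\end{thm}

Our second aim is to find the large $N$ laws for a natural family of these ensembles. Let $G\subset SU(2)$ be a finite group containing $-1$, with irreducible unitary representations $(\pi_i,R_i)$ of dimensions $\delta_i$. Call $i$ a source if $\pi_i(-1)=1$ and a sink otherwise. From each source $i$ draw one arrow to $j$ for each copy of $R_j$ in $\C^2\otimes R_i$. By McKay's correspondence \cite{Mc} the result is an affine Dynkin diagram with alternating orientation, and $\delta$ is its null root. Put
\[
r=\tfrac12|G|=\tfrac12\sum_i\delta_i^2,\qquad h=\sum_i\delta_i ,
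\]
so that $h$ is the Coxeter number. The \emph{polyhedral ensemble} of $G$ is the Gaussian representation of dimension $N\delta$, and it has $N$ eigenvalues. Type $\tilde A_{2k-1}$ is a product of $k$ spherical matrices, and type $\tilde D_4$ is the four subspace problem. Type $\tilde E_8$ consists of eight rectangular matrices acting between spaces of dimensions $N,2N,\dots,6N$.

The group $\bar G=G/\{\pm1\}$ rotates the unit sphere $S^2=\C P^1$. We shall see that the eigenvalues are naturally values of Klein's function $\Phi$, the rational function of degree $r$ whose fibres are the orbits of $\bar G$ \cite{Kl}. The real line is the image of the boundary of a Schwarz triangle (a lune in type $\tilde A$), and we measure its arcs by spherical length.

\begin{thm}\label{T2}
For a polyhedral ensemble, let $\mu_N$ be the uniform probability measure on the $rN$ points of $S^2$ that $\Phi$ maps to eigenvalues. The probability that $\mu_N$ lies outside a given weak neighbourhood of the uniform measure on $S^2$ is at most $e^{-N^2/C}$ for large $N$. Thus the limiting spectral law is that of $\Phi(\zeta)$ with $\zeta$ uniform on $S^2$.
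\end{thm}

\begin{thm}\label{T3}
For a polyhedral ensemble, let $\cN(I)$ be the number of eigenvalues in an arc $I$ of $\R\cup\{\infty\}$ which makes up a fraction $\theta\in(0,1]$ of the total length. As $N\to\infty$,
\begin{equation}\label{mean}
\E\,\cN(I)\sim\theta\,\frac h2\sqrt{\frac{\pi N}{|G|}},\qquad \operatorname{Var}\cN(I)\sim(2-\sqrt2)\,\E\,\cN(I),
\end{equation}
and $\cN(I)$, centred and divided by its standard deviation, converges in law to a standard normal variable.
\end{thm}

\begin{table}[ht]
\caption{The polyhedral ensembles and their mean numbers of real eigenvalues.}
\[
\begin{array}{c|cccc}
\text{Quiver}&\bar G&r&h&\text{Mean, to leading order}\\\hline
\tilde A_{2k-1}&\text{cyclic}&k&2k&\sqrt{k\pi N/2}\\
\tilde D_{k+2}&\text{dihedral}&2k&2k+2&\tfrac12(k+1)\sqrt{\pi N/k}\\
\tilde E_6&\text{tetrahedral}&12&12&\sqrt{3\pi N/2}\\
\tilde E_7&\text{octahedral}&24&18&\sqrt{27\pi N/16}\\
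\tilde E_8&\text{icosahedral}&60&30&\sqrt{15\pi N/8}
\end{array}
\]
\end{table}

The case $r=1$ is the spherical ensemble \cite{EKS,FM2}, and the proofs assume $r\ge2$. The ratio $2-\sqrt2$ was first found for a single matrix in \cite{FN}. The analysis of products in \cite{Sm,FS} starts from explicit skew-orthogonal polynomials. In types $\tilde D$ and $\tilde E$ there are three singular points, and we know no such polynomials. We use instead an average of two characteristic polynomials, as in \cite{APS}, and convert it to a compact integral.

Theorem \ref{T1} is proved in section \ref{s2}, and section \ref{s3} derives from it a generating function for the number of real eigenvalues. Section \ref{s4} treats the polyhedral ensembles and proves Theorems \ref{T2} and \ref{T3}.

\section{Joint probability density function}\label{s2}

For $V\in\Rep(\alpha)$ and $W\in\Rep(\alpha')$, consider the linear map on tuples of $\alpha_i'\times\alpha_i$ matrices
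\[
d(V,W):\ (\phi_i)\longmapsto(\phi_{a^+}V_a-W_a\phi_{a^-}).
\]
Its kernel is $\Hom(V,W)$ and its cokernel is $\Ext(V,W)$. Their dimensions differ by $\langle\alpha,\alpha'\rangle$, and $\Ext$ is right exact in each argument. When $\langle\alpha,\alpha'\rangle=0$ one has Schofield's determinant $c(V,W)=\det d(V,W)$ \cite{Sc1}. With $e_i$ the unit dimension vectors,
\begin{equation}\label{semi}
c(gV,g'W)=c(V,W)\prod_i(\det g_i)^{\langle e_i,\alpha'\rangle}(\det g_i')^{-\langle\alpha,e_i\rangle}.
\end{equation}
If $V$ or $W$ is block triangular, $c$ is up to sign the product of its values on the diagonal blocks, whenever those are defined.

We use the following results of Kac \cite{Ka} and Schofield \cite[Theorems 2.4, 4.1, 6.1]{Sc2}.
\begin{itemize}
\item[(F1)] A sum $\alpha=\sum N_j\rho_j$ of Schur roots is the canonical decomposition if and only if $\Ext$ vanishes between any two members of a generic collection of bricks, $N_j$ of dimension $\rho_j$. A generic $X$ is then isomorphic to the direct sum of a generic collection.
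\item[(F2)] The roots can be ordered so that $\langle\rho_j,\rho_l\rangle=0$ for $j<l$. If also $\langle\rho_j,\rho_j\rangle\le0$ and $\langle\rho_l,\rho_l\rangle\le0$, then $\langle\rho_l,\rho_j\rangle=0$.
\item[(F3)] If a generic brick of dimension $\rho$ has a proper non-zero subrepresentation of dimension $\kappa$, then $\langle\kappa,\rho\rangle>\langle\rho,\kappa\rangle$.
\end{itemize}

The first step extends the generalised Schur decomposition of \cite{Ed,IK,FI}. Put
\[
Z_n=2^{n(n+1)/4}\prod_{l=1}^n\Gamma(l/2),\qquad Z_\alpha=\prod_iZ_{\alpha_i}.
\]
A \emph{flag} of type $(\alpha^1,\dots,\alpha^m)$ in a real $X$ is an increasing chain of real subrepresentations whose successive quotients have these dimensions. In adapted orthonormal bases $X$ is block upper triangular, with diagonal blocks $A_1,\dots,A_m$.

\begin{lemma}\label{schur}
Let $\alpha=\sum\alpha^j$ with $\langle\alpha^j,\alpha^l\rangle=0$ for $j<l$, and let $X\in\Rep(\alpha)$ be Gaussian. If $F\ge0$ is invariant under orthogonal changes of basis in each block, then
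\[
\E\sum_{\rm flags}F(A_1,\dots,A_m)=\frac{\prod_jZ_{\alpha^j}}{Z_\alpha}\,\E\Big[F(A_1,\dots,A_m)\prod_{j<l}|c(A_j,A_l)|\Big],
\]
where on the right the $A_j$ are independent and Gaussian.
\end{lemma}

\begin{proof}
By the hypothesis, the pairs (flag, $X$) form a manifold of the same dimension as the space of real $X$. Rotate the flag infinitesimally by a generator with lower blocks $\phi^{lj}$, $l>j$. The block $(l,j)$ of $X$ changes by $d(A_j,A_l)\phi^{lj}$, plus terms involving blocks of $\phi$ further from the diagonal. Hence the projection to $X$ has Jacobian $\prod_{j<l}|c(A_j,A_l)|$.

Apply the area formula and integrate out the upper blocks. The constant left over is the volume of the flag manifold times $(2\pi)^{-\dim/2}$. It has the stated value because $\prod_{l\le n}\vol S^{l-1}=2^n(2\pi)^{n(n+1)/4}/Z_n$.
\end{proof}

Next we show that the Jacobian factorises.

\begin{lemma}\label{factor}
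For $j<l$, the polynomial $c$ on $\Rep(\rho_j)\times\Rep(\rho_l)$ is a function of $V$ times a function of $W$. For an isotropic root $\delta$ of multiplicity at least two there are real rational functions $f_\pm$ on $\Rep(\delta)$ with
\begin{equation}\label{diff}
c(V,W)=f_+(V)f_-(W)\,\big(z(V)-z(W)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho,\rho'$ be the two roots. If $\langle\rho,\rho\rangle=1$ or $\langle\rho',\rho'\rangle=1$, one of the spaces has a dense orbit, and \eqref{semi} gives the claim.

Otherwise, by (F1) and (F2), $c$ is defined and not identically zero in both orders. Fix a generic $V_0\in\Rep(\rho)$. Let $V$ satisfy (F3), and let $c(V_0,W)c(W,V_0)\ne0$. Suppose that a non-zero homomorphism $V\to W$ has image $W'$, of dimension $\kappa$. Since $W'\subset W$, both $\Hom(V_0,W')$ and $\Ext(W',V_0)$ vanish. Hence $\langle\rho,\kappa\rangle\le0\le\langle\kappa,\rho\rangle$. A non-zero kernel would give $\langle\rho,\kappa\rangle>\langle\kappa,\rho\rangle$ by (F3), so the homomorphism is injective. The transposed argument gives surjectivity. There are therefore dense open invariant sets $O,O'$ such that, on $O\times O'$, we have $c(V,W)=0$ if and only if $V\cong W$.

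The zero set of an irreducible polynomial involving both $V$ and $W$ projects densely to each factor, so it meets $O\times O'$. If $\rho\ne\rho'$ it follows that $c$ has no such irreducible factor, as claimed.

If $\rho=\rho'=\delta$, take $O=O'$ so small that $z$ is regular on it, separates orbits and has $dz\neq0$. On $O\times O$, both $c$ and $z(V)-z(W)$ vanish exactly on the irreducible hypersurface $V\cong W$. Both vanish to first order. For $c$ this holds because $d(V,V)$ has the scalars as kernel, while $d(V,V+tY)\mathbf1=-tY$ and $Y$ may be chosen outside the image of $d(V,V)$. So the ratio has no irreducible factor involving both variables, which is \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Consider flags of type $(N_1\rho_1,N_2\rho_2,\dots)$. By Lemma \ref{schur}, almost surely the diagonal blocks of every such flag are generic, so by (F1) the flag splits over $\C$. By the Krull--Schmidt theorem its terms are isomorphic to the partial sums of the canonical summands of $X$. They are equal to these partial sums, as there are no homomorphisms from earlier summands to later ones. For the same reason the partial sums are stable under complex conjugation. Thus there is exactly one flag.

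By Lemmas \ref{schur} and \ref{factor} and \eqref{semi}, its blocks are independent. The block $A$ of dimension $N\delta$ has a density proportional to $K(A)$ with respect to Gaussian measure. Here $K$ is a product of factors $|c(A,B)|$ and $|c(B,A)|$ with fixed representations $B$. The same formula defines $K$ on every $\Rep(n\delta)$, and $K$ is multiplicative over diagonal blocks. It remains to find the spectrum of $A$, and we may assume $N\ge2$.

A generic $U\in\Rep(n\delta)$ is $g(V_1\oplus\dots\oplus V_n)$. By \eqref{semi} and \eqref{diff} there are functions $F_\pm$, positive almost everywhere, such that for $U'\in\Rep(n'\delta)$
\begin{equation}\label{res}
|c(U,U')|=F_+(U)^{n'}F_-(U')^{n}\prod_{i,j}|z_i-z'_j|,
\end{equation}
where $z_i,z'_j$ are the eigenvalues of $U,U'$. For Gaussian $V\in\Rep(\delta)$ and $U\in\Rep(2\delta)$, and $\operatorname{Im}z>0$, define
\begin{equation}\label{weights}
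\begin{aligned}
w_r^{(j)}(\lambda)\,d\lambda&=Z_\delta\,\E\big[(F_+^{N-1-j}F_-^jK)(V);\ z(V)\in d\lambda\big],\\
|z-\bar z|\,w_c^{(j)}(z)\,d^2z&=Z_{2\delta}\,\E\big[(F_+^{N-2-j}F_-^jK)(U);\ U\text{ has an eigenvalue in }d^2z\big].
\end{aligned}
\end{equation}

Fix any order of $k$ blocks $\delta$ and $l$ blocks $2\delta$, and require the latter to have non-real spectrum. By the splitting argument above, flags of this kind in $A$ correspond to the $k!\,l!$ labellings of its real eigenvalues and conjugate pairs. Lemma \ref{schur} and \eqref{res} therefore give \eqref{pdf}, except that a block preceded by $j$ eigenvalues carries the weight $w_r^{(j)}$ or $w_c^{(j)}$. The constant $1/(Z_{N\delta}\E K)$ depends neither on $k$ nor on the order.

But the PDF itself cannot depend on the order. For $k=N$, its symmetry forces $w_r^{(j)}=t_jw_r^{(0)}$ with constants $t_j>0$. For $k=N-2$, exchanging the pair with the next real eigenvalue gives $t_{j+2}w_c^{(j)}=t_jw_c^{(j+1)}$. Hence $w_c^{(j)}=t_jt_{j+1}w_c^{(0)}/t_1$. Every $t_j$ now occurs exactly once in the product of the weights, and \eqref{pdf} follows with $w_r=w_r^{(0)}$ and $w_c=w_c^{(0)}/t_1$.
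\end{proof}

\section{Generating function for the number of real eigenvalues}\label{s3}

Let $\lambda_1<\lambda_2<\cdots$ be the real eigenvalues of an ensemble \eqref{pdf}. For $x<y$ let $D(x,y)$ be the density of the signed measure
\begin{equation}\label{Ddef}
\E\sum_{i<j}(-1)^{j-i-1}\delta_{(\lambda_i,\lambda_j)},
\end{equation}
and extend $D$ antisymmetrically. Such alternating sums underlie the spin variables of Tribe and Zaboronski \cite{TZ}. For an interval $I$ put $Y_I=\lfloor\cN(I)/2\rfloor$. The following form of the standard Pfaffian calculation \cite{dB,TW,Si} holds for both parities of $N$.

\begin{prop}\label{gen}
For disjoint intervals $I_1,\dots,I_m$,
\begin{equation}\label{mom}
\E\prod_j\binom{Y_{I_j}}{k_j}=\int\Pf[D(x_i,x_{i'})]\,dx,
\end{equation}
where the integral is over $x_1<x_2<\cdots$ with $2k_j$ points in $I_j$. Moreover, as power series in $t$,
\begin{equation}\label{logdet}
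\log\E(1+t)^{Y_I}=\sum_{k\ge1}\frac{(-1)^{k-1}t^k}{2k}\tr\cK_I^k,\qquad
\cK_I(x,y)=\int_ID(x,v)\sgn(v-y)\,dv,
\end{equation}
with $\cK_I$ acting on $I$.
\end{prop}

\begin{proof}
Take anticommuting variables $\xi_0,\dots,\xi_{N-1}$ and put $\omega(z)=\sum z^j\xi_j$. For ordered real eigenvalues, the PDF is proportional to the top coefficient of
\[
\prod_jw_r(\lambda_j)\omega(\lambda_j)\prod_j\mathrm i\,w_c(z_j)\omega(z_j)\omega(\bar z_j).
\]
Mark the real eigenvalues with indices $i_1<\dots<i_{2k}$, and weight by $(-1)^{\sum(i_s-s)}$, the sign incurred in moving them to the front. The unmarked eigenvalues can then be integrated independently of the marked ones. The moments needed are finite by Fubini's theorem, since \eqref{pdf} is integrable. By de Bruijn's formula \cite{dB} the integration yields $(1+\mu)e^{\mathcal A}$, where
\[
\mu=\int w_r\,\omega,\qquad
\mathcal A=\iint_{x<y}w_r(x)w_r(y)\,\omega(x)\omega(y)+\mathrm i\int w_c(z)\,\omega(z)\omega(\bar z).
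\]
For $N$ odd, adjoin $\xi_N$ and replace $\mathcal A$ by $\mathcal A+\mu\xi_N$. Wick's theorem then shows, for either parity, that the signed $2k$-point density is the Pfaffian of the signed two-point density $D$.

Summing the sign over the $2k$-subsets of $n$ consecutive indices gives the $q$-binomial coefficient $\binom n{2k}_q$ at $q=-1$, which is $\binom{\lfloor n/2\rfloor}k$. This proves \eqref{mom}. For one interval, de Bruijn's formula sums \eqref{mom} to $\E(1+t)^{Y_I}=\det(1+t\cK_I)^{1/2}$, with $\cK_I$ of finite rank \cite{TW}. This is \eqref{logdet}.
\end{proof}

These formulas are unchanged by a monotone reparametrisation of the real line.

\section{Polyhedral ensembles}\label{s4}

From now on $C$ denotes a constant independent of $N$, and $(\cdot,\cdot)$ is the standard Hermitian inner product, linear in the first argument. Put $\sigma_i=\delta_i$ at sinks and $\sigma_i=-\delta_i$ at sources, so that $\langle e_i,\delta\rangle=-\langle\delta,e_i\rangle=\sigma_i$. For a tuple $H=(H_i)$ of square matrices write
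\[
[H,V]_a=H_{a^+}V_a-V_aH_{a^-},\qquad \tr_\sigma H=\sum_i\sigma_i\tr H_i .
\]

\subsection{A sphere of representations}

We use the McKay description of affine quivers \cite{Lu,Ki}. At each source choose a unitary $G$-isomorphism $\C^2\otimes R_i\to\bigoplus_{a^-=i}R_{a^+}$, with components $P_a$. For $v\in\C^2$ define $V_v\in\Rep(\delta)$ by $(V_v)_a=\sqrt{\delta_{a^-}}\,P_a(v\otimes\cdot)$. We identify $\bar G$ with a set of representatives in $G$.

\begin{lemma}\label{mckay}
For $v,w\in\C^2$ and all $H$,
\begin{equation}\label{bal}
(V_v,V_w)=r(v,w),\qquad ([H,V_v],V_w)=(v,w)\tr_\sigma H .
\end{equation}
If the domain of $d(V_v,V_w)$ is given the norm $(\sum\delta_i\|\phi_i\|^2)^{1/2}$, then in suitable fixed orthonormal bases $d(V_v,V_w)$ is the direct sum, over $\gamma\in\bar G$, of the $2\times2$ matrices with columns $\gamma v$ and $-w$. In particular
\begin{equation}\label{klein}
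c(V_v,V_w)=C_0\prod_{\gamma\in\bar G}\det(\gamma v,w),\qquad|C_0|=\prod_i\delta_i^{\delta_i^2/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi^-(\gamma)$ be the tuple equal to $\pi_i(\gamma)$ at sources and zero at sinks, and define $\pi^+(\gamma)$ the other way round. By Schur orthogonality the $\pi^\pm(\gamma)/\sqrt r$ form an orthonormal basis of the domain. Since $\sum_{a^-=i}(V_w)_a^*(V_v)_a=\delta_i(v,w)\mathbf1$, we also have
\[
\big(V_v\pi^-(\gamma),V_w\pi^-(\gamma')\big)=r(v,w)\,\delta_{\gamma\gamma'} .
\]
As $\dim\Rep(\delta)=2r$, this supplies an orthonormal basis of the target. By equivariance, $d(V_v,V_w)$ sends $\pi^+(\gamma)$ to $V_{\gamma v}\pi^-(\gamma)$ and $\pi^-(\gamma)$ to $-V_w\pi^-(\gamma)$. This gives the block form. It also gives \eqref{bal} for $H=\pi^\pm(\gamma)$, and hence for all $H$.
\end{proof}

For unit vectors, the squared singular values of a block are $1\pm|(\gamma v,w)|$. So $\dim\Hom(V_v,V_w)$ is the number of $\gamma\in\bar G$ with $\gamma[v]=[w]$. Call a point of $S^2$ a \emph{pole} if its stabiliser in $\bar G$ is non-trivial. Away from poles the $V_v$ are bricks. Their orbits form a one-parameter family of hypersurfaces, so their union is dense. By (F1), $\delta$ is an isotropic Schur root of multiplicity $N$ in $N\delta$.

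We may take $z(V)=c(V,W_1)/c(V,W_2)$ with $W_1,W_2$ real and generic. By \eqref{klein}, $\Phi([v]):=z(V_v)$ is invariant under $\bar G$ and has degree $r$, so it is Klein's function. The eigenvalues of $X$ are the values of $\Phi$ at the zeros of $v\mapsto c(V_v,X)$.

Call $V$ \emph{balanced} if $([H,V],V)=\tr_\sigma H$ for all $H$. Direct sums of $V_v$ with $|v|=1$ are balanced. For Hermitian $H$ define the Kempf--Ness function \cite{KN}
\begin{equation}\label{KN}
f(H)=\tfrac12\|e^HV\|^2-\tr_\sigma H .
\end{equation}
It is convex along lines through $0$, and its derivative at $0$ vanishes exactly when $V$ is balanced.

\begin{lemma}\label{real}
The set $\Phi^{-1}(\R\cup\{\infty\})$ is a union of $h/2$ great circles, which contains the poles. Each arc between consecutive poles has a parametrisation $[v(x)]$, with $|v(x)|=1$ and speed $2/\sqrt r$, such that one fixed unitary change of basis takes $V_{v(x)}$ to
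\begin{equation}\label{Vx}
V_x=V\cos(x/\sqrt r)+V'\sin(x/\sqrt r),\qquad V,V'\text{ real}.
\end{equation}
\end{lemma}

\begin{proof}
At a pole, the endomorphism algebra of $V_v$ is spanned by a cyclic group of automorphisms, so $V_v$ is a direct sum of at least two bricks. The quadratic form $\langle\kappa,\kappa\rangle$ of an affine diagram is positive except on multiples of $\delta$. Each of these bricks therefore has a dense orbit, and is isomorphic to its complex conjugate. Hence $\Phi$ is real or infinite at the poles.

So the real line passes through the branch values of $\Phi$. Its preimage is then the classical system of mirrors \cite{Kl}, which consists of $k$, $k+1$, $6$, $9$ or $15$ great circles in the five cases of the table.

Let $[v]$ be a generic point of this preimage, with $|v|=1$. Then $\overline{V_v}=ue^HV_v$ for some unitary $u$ and Hermitian $H$. Both $V_v$ and $e^HV_v$ are balanced, so $f(tH)$ is constant on $[0,1]$. Thus $[H,V_v]=0$ and $\overline{V_v}=uV_v$. The automorphism $\bar uu$ is scalar, and it equals $1$ because some $\delta_i=1$. So $u$ is symmetric, $u=u_0^Tu_0$ with $u_0$ unitary, and $V=u_0V_v$ is real.

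Take a unit vector $v'\perp v$. By \eqref{bal}, $V'=u_0V_{v'}$ spans the orthogonal complement of the image of $d(V,V)$. This line is stable under conjugation, so $V'$ is real for a suitable phase of $v'$. Put $v(x)=v\cos(x/\sqrt r)+v'\sin(x/\sqrt r)$. Then $\Phi$ is real along this great circle, which is therefore the mirror through $[v]$.
\end{proof}

\subsection{Complex eigenvalues}

For $U=g(V_{v_1}\oplus\dots\oplus V_{v_n})$ with unit vectors $v_j$, put $\fn(U)=\prod_i|\det g_i|^{\sigma_i}$. By \eqref{semi} and \eqref{klein},
\begin{equation}\label{res2}
|c(U,U')|=|C_0|^{nn'}\fn(U)^{n'}\fn(U')^n\prod_{i,j,\gamma}|\det(\gamma v_i,v'_j)| .
\end{equation}
Convexity of \eqref{KN} gives $\frac12\|U\|^2-\log\fn(U)\ge nr/2$. Since $\fn$ is homogeneous of degree $nr$, it follows that $\fn(U)\le(\|U\|^2/nr)^{nr/2}$. Hence, for Gaussian $U\in\Rep(n\delta)$ with $n=1,2$,
\begin{equation}\label{mass}
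\E\,\fn(U)^{N-n}\le N^C(N/e)^{nrN/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
We follow the energy method of \cite{BZ}. Let
\[
\mathcal I_M(\mu)=\iint\max(\log|\det(v,w)|,-M)\,d\mu\,d\mu,
\]
where $v,w$ are unit representatives. These continuous functionals decrease, as $M\to\infty$, to the logarithmic energy on the sphere. That energy has its unique maximum $-\frac12$ at the uniform measure. If $\mathcal F$ is a closed set of probability measures not containing the uniform measure, compactness gives an $M$ with $\sup_{\mathcal F}\mathcal I_M<-\frac12$.

Apply Lemma \ref{schur} with blocks $\delta$ and $2\delta$, and sum over the number of real eigenvalues. The Jacobian contains all pairs of eigenvalues except $O(N)$. So \eqref{res2} and \eqref{mass} give
\[
\Pr(\mu_N\in\mathcal F)\le\frac{|C_0|^{N^2/2}(N/e)^{rN^2/2}}{Z_{N\delta}}\exp\Big(\frac{rN^2}2\sup_{\mathcal F}\mathcal I_M+O(N\log N)\Big).
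\]
Stirling's formula gives $\log Z_n=\frac14n^2\log n-\frac38n^2+O(n\log n)$. The prefactor is therefore $\exp(rN^2/4+O(N\log N))$, and the theorem follows.
\end{proof}

\subsection{The kernel as a compact integral}

By Lemma \ref{real} the real line is a closed polygon with two or three \emph{sides}, which meet at \emph{corners}. Choose $z$ so that one corner is at infinity. Parametrise the rest by $x\in(0,L)$, using \eqref{Vx} on each side with a shifted origin. Each side has $r$ preimages on the sphere, and the mirrors have total length $\pi h$. Thus
\begin{equation}\label{L}
L=\frac{\pi h}{2\sqrt r}.
\end{equation}
We write $\dist$ for distance along the closed polygon. It is comparable to distance in $S^2/\bar G$.

Put $n=N-2$. Let $\mathcal S_k$ be the manifold of antisymmetric unitary $2k\times2k$ matrices, with its invariant probability measure, and let $\mathcal S=\prod_i\mathcal S_{\delta_i}$. For $U\in\Rep(2\delta)$ define
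\begin{equation}\label{Psi}
\Psi(U)=\int_{\mathcal S}\prod_i(\Pf J_i)^{-n\sigma_i}\exp\Big(\frac12\sum_a\tr J_{a^-}^{-1}U_a^TJ_{a^+}U_a\Big)\,dJ .
\end{equation}
Rotating the phases of the $J_i$ at the sinks shows that $\Psi$ is homogeneous of degree $2nr$.

\begin{prop}\label{dual}
Define $w(x)\,dx=\E[\fn(V)^{N-1};\,V\text{ has its eigenvalue in }dx]$ for Gaussian $V\in\Rep(\delta)$. Then
\begin{equation}\label{D}
D(x,y)=\pm\frac{Z_\delta^2}{Z_{2\delta}}\,w(x)w(y)\,c(V_x,V_y)\,\Psi(V_x\oplus V_y).
\end{equation}
When $x,y$ range over one side the sign is constant, and $D(x,y)>0$ for $y$ slightly greater than $x$.
\end{prop}

\begin{proof}
Flags of type $(\delta,\delta,n\delta)$ correspond to ordered pairs of distinct real eigenvalues. The sign in \eqref{Ddef} is the parity of the number of eigenvalues of the last block $A$ between $x$ and $y$. By \eqref{diff} it equals $\sgn[c(V_x,A)c(V_y,A)]$, up to a sign independent of $A$. Within one side the two are equal, since the zeros of $x\mapsto c(V_x,A)$ are the eigenvalues and are simple. Lemma \ref{schur} therefore gives, for $x<y$ and Gaussian $A$,
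\begin{equation}\label{D2}
D(x,y)=\pm\frac{Z_\delta^2Z_{n\delta}}{Z_{N\delta}}\,w(x)w(y)\,|c(V_x,V_y)|\;\E[c(V_x,A)c(V_y,A)],
\end{equation}
with the plus sign within one side. There $c(V_x,V_y)$ changes sign exactly at $x=y$. It remains to show that
\begin{equation}\label{D3}
\E\,c(U,A)=\pm\frac{Z_{N\delta}}{Z_{n\delta}Z_{2\delta}}\Psi(U),\qquad U\in\Rep(2\delta).
\end{equation}

We use the fermionic case of bosonisation \cite{LSZ}, whose proof is short. For antisymmetric $S$,
\begin{equation}\label{bos}
\int_{\mathcal S_k}(\Pf J)^{-m}e^{\frac12\tr S^TJ}dJ=b\,(\Pf S)^m,\qquad b=\prod_{l=0}^{k-1}\frac{(2l)!}{(m+2l)!}=\frac{Z_mZ_{2k}}{Z_{m+2k}}.
\end{equation}
Indeed, the left side is multiplied by $(\det u)^m$ under $S\mapsto uSu^T$, first for unitary $u$ and then for all $u$. So it is a multiple of $(\Pf S)^m$. To find $b$, apply $\Pf(\partial_S)^m$ at $S=0$ and use the Cayley identity \cite[Theorem 2.3]{CSS}
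\[
\Pf(\partial_S)(\Pf S)^s=s(s+2)\cdots(s+2k-2)(\Pf S)^{s-1}.
\]
Now let $\psi$ be an $m\times2k$ matrix of Grassmann variables. Then \eqref{bos} says that
\[
\int F(\psi^T\psi)\,d\psi=\pm b^{-1}\int_{\mathcal S_k}(\Pf J)^{-m}F(J)\,dJ
\]
when $F$ is the exponential of a linear function. By differentiation in $S$ this holds for every entire $F$.

Write
\[
c(U,A)=\pm\int\exp\sum_a\tr\chi_a^T(\psi_{a^+}U_a-A_a\psi_{a^-})\,d\chi\,d\psi,
\]
with Grassmann matrices $\psi_i$ of size $n\delta_i\times2\delta_i$ and $\chi_a$ of size $n\delta_{a^+}\times2\delta_{a^-}$. Averaging over $A_a$ replaces the second term by $-\frac12\tr\chi_a(\psi_{a^-}^T\psi_{a^-})\chi_a^T$. Bosonise at the sources. The integral over $\chi_a$ is then Gaussian, and gives
\[
\pm(\Pf J_{a^-})^{n\delta_{a^+}}\exp\big(\pm\tfrac12\tr J_{a^-}^{-1}U_a^T\psi_{a^+}^T\psi_{a^+}U_a\big).
\]
Finally bosonise at the sinks. Since $\sum_{a^-=i}\delta_{a^+}=2\delta_i$, the total power of $\Pf J_i$ is $-n\sigma_i$ at every vertex. The sign in the exponent is common to all arrows, and is removed by $J_i\mapsto-J_i$ at the sinks. This proves \eqref{D3}.
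\end{proof}

Put $\hat w=(e/n)^{nr/2}w$, so that $\int\hat w\le N^C$ by \eqref{mass}. We have $\Psi(U)=n^{-nr}\Psi(\sqrt n\,U)$, and therefore
\begin{equation}\label{crude}
|\Psi(U)|\le n^{-nr}e^{n\|U\|^2/2}.
\end{equation}
For $U=V_x\oplus V_y$ with $x,y$ real, the integrand of $\Psi(\sqrt n\,U)$ has modulus exactly
\begin{equation}\label{modulus}
\exp\big(nr-\tfrac n4\|[J,U]\|^2\big).
\end{equation}
Let $B$ be the upper right block of $J$. Then $\|B\|\ge1$, because $B_i$ has modulus one where $\delta_i=1$. By Lemma \ref{mckay}, $\|[J,U]\|\ge\|d(V_y,V_x)B\|\ge\dist(x,y)/C$. Hence, right up to the corners,
\begin{equation}\label{decay}
|D(x,y)|\le C\,\hat w(x)\hat w(y)\,e^{-N\dist(x,y)^2/C}.
\end{equation}

\subsection{Real eigenvalues}

Set $\ell=N^{-1/2}\log N$ and $\eta=(\log N)^{-8}$. Away from the corners, the kernel is that of the bulk of the real Ginibre ensemble \cite{FN,BS}, up to a conventional factor of two.

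\begin{prop}\label{bulk}
If $x$ is at distance at least $\eta$ from the corners and $s=y-x$ satisfies $|s|\le\ell$, then $\hat w(x)\le N^C$ and
\begin{equation}\label{D0}
D(x,y)=\frac{N^{3/2}}{2\sqrt{2\pi}}\,s\,e^{-Ns^2/2}+O(N^{1/2}\log^CN).
\end{equation}
\end{prop}

\begin{proof}
Put $\varepsilon=N^{-1/2}\log^CN$, where $C$ may increase from line to line, and write $\approx$ for equality up to a factor $1+O(\varepsilon)$. Let $V=V_x$. The real symmetric and antisymmetric tuples $H$ form spaces of dimensions $p=r+h/2$ and $q=r-h/2$. They are orthogonal for the quadratic form $\|[H,V]\|^2$, because $V$ is balanced and $\tr_\sigma$ vanishes on commutators. By Lemma \ref{mckay} this form has the scalars as kernel, and its other eigenvalues are at least $\eta^2/C$. Let $\Lambda_+$ and $\Lambda_-$ be the products of its non-zero eigenvalues on the two spaces.

By \eqref{bal}, $\partial_xV_x$ is a unit normal to the orbit of $V$. Since $d(V_x,V_y)\mathbf1=V_x-V_y$ and $\|\mathbf1\|^2=h$,
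\begin{equation}\label{a1}
|c(V_x,V_y)|\approx(\Lambda_+\Lambda_-/h)^{1/2}|s| .
\end{equation}

We turn to the weight. Almost every real representation is $gV_x$ for a unique $x$ and a real $g$ which is unique modulo scalars. In these coordinates Lebesgue measure is $\fn(gV_x)^2(\Lambda_+\Lambda_-)^{1/2}dg\,dx$, where the Haar measure $dg$ is normalised by the Frobenius metric on $\mathbf1^\perp$. Put $m=N+1$. Extract from $g$ a factor $\sqrt m$ at each sink, and write what remains as $oe^H$, with $o\in O(\delta)/\{\pm1\}$ and $H\perp\mathbf1$ symmetric. Here $O(\delta)=\prod_iO(\delta_i)$. Then
\[
w(x)=(2\pi)^{-r}(\Lambda_+\Lambda_-)^{1/2}\,\tfrac12\vol O(\delta)\;m^{mr/2}\int e^{-mf(H)}j(H)\,dH ,
\]
where the polar Jacobian satisfies $j(H)=1+O(\|H\|^2)$ near $0$ and $j(H)\le e^{C\|H\|}$.

We have $f(H)=r/2+\|[H,V]\|^2+O(\|H\|^3)$. By convexity,
\[
f(H)-r/2\ge C^{-1}\eta^2\min(\|H\|^2,\eta^2\|H\|).
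\]
So only $\|H\|\le\varepsilon$ contributes, and
\begin{equation}\label{a2}
w(y)\approx w(x)\approx\tfrac12\vol O(\delta)\,(2\pi)^{-r}(m/e)^{mr/2}(\pi/m)^{(p-1)/2}\Lambda_-^{1/2}.
\end{equation}
In particular $\hat w(x)\le N^C$.

Now consider $\Psi(U)$ for $U=V_x\oplus V_y$. Put $U_0=V\oplus V$, $U'=V_y\oplus V_x$ and $J_0=\big[\begin{smallmatrix}0&\mathbf1\\-\mathbf1&0\end{smallmatrix}\big]$. The antisymmetric endomorphisms of $U_0$ are the multiples of $J_0$. Hence $\|[J,U]\|$ is at least $\eta/C$ times the distance from $J$ to the circle $\{e^{\mathrm i\theta}J_0\}$, minus $C\ell$. By \eqref{modulus}, only an $\varepsilon$-neighbourhood of this circle contributes. The integrand is invariant under $J\mapsto e^{\mathrm i\theta}J$.

Near $J_0$ write
\[
J=J_0e^{\mathrm iH},\qquad H=\begin{bmatrix}S+\mathrm iK_1&K_2+\mathrm iK_3\\-K_2+\mathrm iK_3&S-\mathrm iK_1\end{bmatrix},
\]
with $S$ real symmetric and the $K_j$ real antisymmetric. We use the metric $\frac12\|dJ\|^2$. At $J_0$ it equals $\|dS\|^2+\sum\|dK_j\|^2$, and the circle has length $2\pi\sqrt h$. Up to a constant sign, the integrand of $\Psi(\sqrt n\,U)$ is $\exp\frac n2\big((e^{\mathrm iH}U,U')-\mathrm i\tr_\sigma H\big)$. By \eqref{bal},
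\[
(U,U')=2r\cos(s/\sqrt r),\qquad([H,U],U')=\cos(s/\sqrt r)\tr_\sigma H .
\]
The exponent is therefore
\[
nr-\frac n2\Big(s^2+\|[S,V]\|^2+\sum_{j=1}^3\|[K_j,V]\|^2\Big)+O\big(n(|s|+\|H\|)^3\big),
\]
and consequently
\begin{equation}\label{a3}
\Psi(U)=\pm\frac{2\pi\sqrt h}{\vol\mathcal S}\Big(\frac en\Big)^{nr}\Big(\frac{2\pi}n\Big)^{(p-1+3q)/2}\Lambda_+^{-1/2}\Lambda_-^{-3/2}\big(e^{-ns^2/2}+O(\varepsilon)\big).
\end{equation}

In the metrics used, the two volumes are
\[
\vol O(\delta)=2^{h+q/2}(2\pi)^{p/2}/Z_\delta,\qquad\vol\mathcal S=2^h(2\pi)^{2r+h/2}/Z_{2\delta}.
\]
The first is the usual product of volumes of spheres. For the second, put $S=mJ_0$ in \eqref{bos} and let $m\to\infty$, which gives $\vol\mathcal S_k=(2\pi)^{k^2}/\prod_{l<k}(2l)!$.

Insert \eqref{a1}, \eqref{a2} and \eqref{a3} into \eqref{D}. The factors $\Lambda_\pm$, $\sqrt h$, $Z_\delta$ and $Z_{2\delta}$ cancel. Also $(m/e)^{mr}(e/n)^{nr}\approx N^{3r}$ and $p+q=2r$. The coefficient of $|s|(e^{-ns^2/2}+O(\varepsilon))$ is therefore
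\[
2^{p-2}(2\pi)^{1-3r}N^{3r}\Big(\frac\pi N\Big)^{p-1}\Big(\frac{2\pi}N\Big)^{(p-1+3q)/2}=\frac{N^{3/2}}{2\sqrt{2\pi}} .
\]
The sign is fixed by Proposition \ref{dual}.
\end{proof}

At the corners the saddle points degenerate. The following bound, which needs only \eqref{crude}, is enough to control them.

\begin{lemma}\label{micro}
If $I$ is any interval of length at most $N^{-1/2}$ within one side, then $\E\,\cN(I)^2\le C\log^4N$.
\end{lemma}

\begin{proof}
For intervals $I_1<I_2$, the integral of $D$ over $I_1\times I_2$ is the mean of a product of two alternating sums. So it has modulus at most $1$. The integral over $I_1\times I_1$ vanishes. With $x_0$ the left end of $I$, it follows that
\[
\Big|\int_{x_0}^x\cK_I(t,y)\,dt\Big|\le3\qquad(x,y\in I).
\]

By \eqref{D}, the function $D(x,v)/\hat w(x)\hat w(v)$ extends to an entire function of $x$. Since $\|V_x\|^2=r\cosh(2\operatorname{Im}x/\sqrt r)$, it is bounded on $|\operatorname{Im}x|\le4N^{-1/2}$ by \eqref{crude}. Truncate its Taylor series at the centre of $I$ after $M=\lceil C\log N\rceil$ terms. As $\int\hat w\le N^C$, this gives
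\[
\cK_I(x,y)=\hat w(x)P_y(x)+e(x,y),\qquad\deg P_y<M,\qquad\int_I\sup_y|e(x,y)|\,dx\le1 .
\]

The functions $x\mapsto\int_{x_0}^x\hat wP$, for real polynomials with $\deg P<M$, form a space of dimension $M$. Choose $x_1,\dots,x_M$ in the closure of $I$ to maximise the modulus of the determinant of evaluation on this space. By Cramer's rule, the basis with $a_k(x_l)=\delta_{kl}$ satisfies $|a_k|\le1$. Each $a_k$ is monotone on each of at most $M$ subintervals, so $\int|a_k'|\le2M$.

The function $\int_{x_0}^x\hat wP_y$ is bounded by $4$, so its coefficients in this basis are too. Hence
\[
\int_I\sup_y|\cK_I(x,y)|\,dx\le8M^2+1 .
\]
It follows that $|\tr\cK_I^k|\le(8M^2+1)^k$, and \eqref{logdet} with $k=1,2$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
First let $I$ be an interval within one side, at distance at least $\eta$ from the corners. Integrating \eqref{D0}, and using \eqref{decay} for $|x-v|>\ell$, we obtain
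\[
\cK_I(x,y)=\sqrt{\frac N{2\pi}}\,e^{-N(x-y)^2/2}+e(x,y),\qquad\int_I\sup_y|e(x,y)|\,dx\le\log^CN .
\]
The error here includes the effect of the ends of $I$, which is at most $C\sqrt Ne^{-N\dist(x,\partial I)^2/2}$.

Expand $\tr\cK_I^k$. In any term containing $e$, bound one such factor by its supremum over the second variable and integrate round the cycle. The term is $O(\log^{Ck}N)$. The remaining term is a convolution of Gaussians, and so
\[
\tr\cK_I^k=|I|\sqrt{\frac N{2\pi k}}+O(\log^{Ck}N).
\]
By \eqref{logdet}, every cumulant of $2Y_I$ is $O(\sqrt N)$. Up to powers of $\log N$, the first two are
\begin{equation}\label{cum}
\tr\cK_I=|I|\sqrt{N/2\pi},\qquad 2\tr\cK_I-2\tr\cK_I^2=(2-\sqrt2)\,|I|\sqrt{N/2\pi}.
\end{equation}

Next take any intervals at mutual distance at least $\ell$. In \eqref{mom}, every term of the Pfaffian which links two of them has an integral smaller than any power of $N$, by \eqref{decay}. The other terms give the product of the separate moments. So the mixed cumulants of the corresponding $Y_I$ are also smaller than any power of $N$.

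It remains to treat the corners. By Lemma \ref{micro}, an interval of length $\eta$ contains on average $O(\eta\sqrt N\log^2N)=o(\sqrt N)$ eigenvalues. Let $\tau(t)$ be the supremum of the standard deviation of $\cN(I)$, over intervals of length at most $t$ within one side. Lemma \ref{micro} gives $\tau(4\ell)\le C\log^3N$. For $4\ell\le t\le\eta$, remove a middle piece of length $\ell$ from the interval. The variables $Y$ of the two remaining pieces have negligible covariance, and $|\cN-2Y|\le1$. Hence
\[
\tau(t)\le\sqrt2\,\tau(t/2)+C\log^3N .
\]
Iterating, $\tau(\eta)\le C(\eta/\ell)^{1/2}\log^3N=o(N^{1/4})$.

Finally, remove the $\eta$-neighbourhoods of the corners from the given arc. This leaves at most four intervals $I_j$, of total length $\theta L+o(1)$. The count equals $2\sum_jY_{I_j}$, plus a remainder with mean $o(\sqrt N)$ and standard deviation $o(N^{1/4})$. Now \eqref{cum} and \eqref{L} give \eqref{mean}, because
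\[
L\sqrt{\frac N{2\pi}}=\frac h2\sqrt{\frac{\pi N}{|G|}} .
\]
After division by $N^{1/4}$, the cumulants of $2\sum_jY_{I_j}$ of order three and higher tend to zero. This is the central limit theorem.
\end{proof}

\section{Other sizes and orientations}

Theorem \ref{T1} and Proposition \ref{gen} place no restriction on the sizes of the matrices. For rectangular products, the extra dimensions appear as summands without parameters, and they affect the weights \eqref{weights} only through the factor $K$. In this way the rectangular PDF of \cite{FI} is a special case.

Theorems \ref{T2} and \ref{T3} have been proved only for the alternating orientation and the dimension vector $N\delta$. The oriented cycle \cite{Sm} shows that other orientations can give other limiting densities. We have not determined these, nor the local statistics at the corners, where analogues of the Meijer $G$-function kernels of \cite{FI} are to be expected.

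\end{document}
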